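\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\theoremstyle{definition}\newtheorem{ex}{Example}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\git}{/\!\!/}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\title[Euler obstructions and characteristic cycles of quotients]{Local Euler Obstructions and IC Characteristic Cycles of Orthogonal Quotients and Moduli Spaces of Bundles}
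\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a real representation of a compact Lie group $K$, and let $X=E_\C\git K_\C$. We prove that the local Euler obstruction of $X$ at the origin is the Euler characteristic of the principal orbit space of $E$. We also determine the characteristic cycle of the intersection cohomology complex of $X$. It is always multiplicity free, and it is irreducible if all isotropy groups are connected. Both results follow from the fact that the real orbit space $E/K$ computes the Morse groups of complexes constructible along the Luna strata.

These quotients are the local models of many moduli spaces. For the moduli space of semistable vector bundles of any rank and degree on a curve of genus at least two, we show that the IC characteristic cycle is irreducible, and we give closed formulas for the local Euler obstruction and the Chern--Mather class. We also compute the IC characteristic cycle for principal bundles under every connected reductive group. Over $\C$, the known Euler obstructions and IC characteristic cycles of general, symmetric and skew-symmetric determinantal varieties come out as examples.
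\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a compact Lie group, and let $E$ be a real representation of $K$. We call the affine variety $E_\C\git K_\C$ an \emph{orthogonal quotient}. Equivalently, it is the quotient of a representation of a complex reductive group that preserves a nondegenerate quadratic form. Varieties of square matrices of bounded rank are of this form. So are the local models of the moduli spaces of semistable vector bundles and principal bundles on a curve, and of representations of a symmetric quiver. All varieties in this paper are complex.

Two basic invariants of a singular variety $X$ are MacPherson's local Euler obstruction $Eu_X$ \cite{Mac} and the characteristic cycle $\CC(\IC_X)$ of the intersection cohomology complex. For determinantal varieties, $Eu_X$ was computed by Gaffney, Grulha and Ruas \cite{GGR} and, in every characteristic, by Zhang \cite{Z1}. Zhang deduced that $\CC(\IC_X)$ is irreducible, and obtained the Chern--Mather class. The symmetric and skew-symmetric cases are treated in \cite{BF,Z2,LR}. Irreducibility also holds for Schubert varieties in Grassmannians \cite{BFL} and for theta divisors of non-hyperelliptic Jacobians \cite{BB}, but it is regarded as exceptional (cf.\ \cite[Remark 3.2.2]{Jones}).

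The computations for matrices use explicit resolutions or a group acting with finitely many orbits. In this paper we compute both invariants for all orthogonal quotients, where these tools are not available in general. Write $E^{pr}\subset E$ for the union of the principal orbits.

\begin{thm*}[Theorem~\ref{thm:eu}]
For $X=E_\C\git K_\C$ we have
\[
Eu_X(0)=\chi(E^{pr}/K).
\]
\end{thm*}

For $n\times n$ matrices of rank at most $r$, the space $E^{pr}/K$ retracts onto a Grassmannian. This explains the binomial coefficients in \cite{GGR,Z1}.

\begin{thm*}[Theorem~\ref{thm:cc}]
Let $X$ be a variety whose transversal singularity along each stratum $S$ is the orthogonal quotient of a pair $(K_S,E_S)$. Then
\[
\CC(\IC_X)=\sum_S\,[T^*_{\overline S}],
\]
summed over the strata for which $K_S$ acts through a finite subgroup of $SO(E_S)$.
\end{thm*}

We prove this for a somewhat larger class, which contains rectangular determinantal varieties. Our main application is to the moduli space $M(r,d)$ of semistable bundles of rank $r$ and degree $d$ on a smooth projective curve of genus $g\ge2$.

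\begin{thm*}[Theorem~\ref{thm:bundles}, Corollaries~\ref{cor:irr} and~\ref{cor:Z}]
The cycle $\CC(\IC_{M(r,d)})$ is irreducible, and the intersection cohomology of $M(r,d)$ satisfies Poincar\'e duality over $\Z$. At a polystable bundle $F=\bigoplus F_i^{\oplus m_i}$, where the $F_i$ are distinct stable bundles of ranks $r_i$,
\[
Eu_{M(r,d)}(F)=\frac1{(g-1)r^2}\sum_{k\mid\gcd(m_i)}\mu(k)\,(-1)^{(g-1)(r-r/k)}
\prod_i\binom{\frac{(g-1)rr_i+m_i}{k}-1}{m_i/k}.
\]
\end{thm*}

Here $\mu$ is the M\"obius function. Theorem~\ref{thm:cm} expresses the Chern--Mather class of $M(r,d)$ through the Chern classes of smooth moduli spaces of framed bundles. For principal bundles, Theorem~\ref{thm:G} shows that the IC characteristic cycle has one component for each stratum of \emph{stable} bundles, and no others. The strictly semistable strata never contribute.

Our main tool is Theorem~\ref{thm:real}: the Morse complex of a sheaf at the origin of $X$ is its compactly supported cohomology on $E/K$. Two earlier ideas are close to it. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP} prove cohomological integrality for orthogonal stacks by taking vanishing cycles of an invariant quadratic function. We use the same function, and show that it is a nondegenerate covector on the quotient. Finkelberg, Kapranov and Schechtman \cite{FKS} compute vanishing cycles from the real locus in the case of hyperplane arrangements. The intersection cohomology of the moduli of quiver representations and of vector bundles was computed in \cite{MeR,MoR}. We do not use these computations; \S\ref{S:cm} uses the description of framed moduli spaces in \cite{MoR}.

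\section{Local Euler Obstruction and Morse Complexes}\label{S:pre}
We recall some facts from stratified Morse theory; see \cite[Chapters IX, X]{KS} and \cite[Chapters 5, 6]{Sch}. They hold with coefficients in any field, and we use $\Q$ unless stated otherwise. Complexes are bounded, and $\IC_X$ is normalized to be perverse.

\subsection{The Morse complex}
Let $X\subset\C^N$ have a Whitney stratification with connected strata, and assume that $\{0\}$ is a stratum. Write $T^*_{\overline S}$ for the closure of the conormal bundle of a stratum $S$. A linear form $\ell$ is \emph{nondegenerate} if $(0,\ell)\notin T^*_{\overline S}$ for all $S\neq\{0\}$. For such $\ell$, and a complex $\cF$ constructible along the strata, put
\[
\cN_0(\cF)=\big(R\Gamma_{\{\re\ell\ge0\}}\cF\big)_0 .
\]
Up to isomorphism this does not depend on $\ell$. If $\cF$ is perverse, then $\cN_0(\cF)$ is concentrated in degree zero, and its dimension is the \emph{microlocal multiplicity} $m_0(\cF)$. In particular $\cN_0$ is exact on perverse sheaves, and for every constructible $\cF$
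\begin{equation}\label{eq:texact}
H^i\cN_0(\cF)=\cN_0({}^pH^i\cF).
\end{equation}
For any other stratum $S$, one defines $\cN_S$ by restricting to a normal slice. For perverse $\cF$ it is concentrated in degree $-\dim S$, with dimension $m_S(\cF)$, and
\[
\CC(\cF)=\sum_S m_S(\cF)\,[T^*_{\overline S}].
\]

\subsection{The index formula}
The number $\chi(\cN_S(\cF))$ depends only on the function $\alpha(x)=\chi(\cF_x)$, and is linear in $\alpha$. We denote it by $\eta_S(\alpha)$. The index formula of Kashiwara and Dubson \cite{BDK} can be stated as
\begin{equation}\label{eq:index}
\eta_S(Eu_{\overline T})=\delta_{ST},\qquad\text{or equivalently}\qquad
\alpha=\sum_S\eta_S(\alpha)\,Eu_{\overline S}.
\end{equation}
The local Euler obstruction depends only on the analytic germ. It is unchanged by a smooth factor, and is additive over the components of an equidimensional germ. MacPherson's transformation $c_*$ sends $Eu_X$ to the Chern--Mather class $c_M(X)$. It commutes with proper pushforward \cite{Mac} and with exterior products \cite{Kw}.

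We write $\chi_c$ for the compactly supported Euler characteristic of a semialgebraic set. It is additive, and it can be integrated along the fibres of semialgebraic maps. On a semialgebraic manifold of dimension $n$ we have $\chi_c=(-1)^n\chi$.

\section{Orthogonal Quotients and their Real Loci}

\subsection{The Luna stratification}
Let $V$ be a representation of $G=K_\C$, and let $\pi\colon V\to X=V\git G$ be the quotient map. The groups need not be connected. We use the following standard facts \cite{Luna,Schw}.
\begin{enumerate}
\item Each fibre of $\pi$ contains one closed orbit. The points of $X$ for which this orbit has stabilizer conjugate to $H$ form a smooth irreducible \emph{Luna stratum}, with closure $\pi(V^H)$. There are finitely many strata.
\item Let $Gv$ be closed, with stabilizer $H$. Then $H$ is reductive. Let $W=W^H\oplus W'$ be an $H$-stable complement to $T_v(Gv)$. The map $w\mapsto v+w$ induces an isomorphism of analytic germs
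\[
(W^H\times W'\git H,\,0)\cong(X,\pi(v)).
\]
Each stratum of $X$ corresponds to a union of strata of the same dimension.
\item Fix a $K$-invariant Hermitian product on $V$, and let
\[
Z=\{v\in V\mid\langle\xi v,v\rangle=0\text{ for all }\xi\in\Lie K\}
\]
be the Kempf--Ness set. The map $\rho=\pi|_Z\colon Z\to X$ is proper and induces a homeomorphism $Z/K\cong X$. For $v\in Z$, the orbit $Gv$ is closed and $G_v=(K_v)_\C$.
\end{enumerate}
The Whitney conditions hold at the general point of a stratum. By the product structure in (2), they hold everywhere.

\begin{defn}
A \emph{quadratic model} is a triple $(K,E,U)$, where $E$ is a real representation of $K$ with $E^K=0$, and $U$ is a complex representation with $\C[U]^G=\C$. Its quotient is $V\git G$, where $V=E_\C\oplus U$. The model is \emph{orthogonal} if $U=0$.

An irreducible variety with a finite stratification by connected smooth strata is \emph{locally quadratic} if each stratum $S$ has a quadratic model $(K_S,E_S,U_S)$ with the following property. Near every point of $S$, the variety is analytically the product of $S$ and the quotient of the model, compatibly with strata as in (2). It is \emph{locally orthogonal} if all $U_S=0$.
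\end{defn}

The condition $E^K=0$ is only a normalization, since a trivial summand contributes a smooth factor.

\subsection{The real locus}
Fix a quadratic model with quotient $X$, and a $K$-invariant inner product $(\ ,\ )$ on $E$. Choose the Hermitian product on $V$ so that it extends this one and $U\perp E_\C$. Then $E\subset Z$. Hence the \emph{real locus}
\[
X_\R:=\pi(E)\cong E/K
\]
is a closed semialgebraic subset of $X$, and $\rho^{-1}(X_\R)=E$. For a stratum $T$ we put $T_\R=T\cap X_\R$. The real locus lies in the closed subvariety $X_0=E_\C\git G$, whose Luna strata are the nonempty sets $T\cap X_0$.

\begin{lemma}\label{lem:slice}
Assume $U=0$. Let $a\in E$, and let $E_a\subset E$ be the normal space at $a$ to the orbit $Ka$. Then the germ of $(X,X_\R)$ at $\pi(a)$ is isomorphic to the germ of $((E_a)_\C\git G_a,\ E_a/K_a)$ at $0$. Each $T_\R$ is a manifold of real dimension $\dim_\C T$. For the open stratum, $T_\R=E^{pr}/K$.
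\end{lemma}
\begin{proof}
Apply (2) with $W=(E_a)_\C$. By the differentiable slice theorem, $w\mapsto a+w$ also identifies neighbourhoods of $0$ in $E_a/K_a$ with neighbourhoods of $\pi(a)$ in $E/K$. This proves the first claim. The stratum through $\pi(a)$ corresponds to $(E_a^{K_a})_\C$, and its real part to $E_a^{K_a}$.

A nonzero real representation has a nonconstant invariant, namely its quadratic form. So this stratum is open exactly when $K_a$ acts trivially on $E_a$, that is, when the orbit $Ka$ is principal.
\end{proof}

\subsection{The real locus computes the Morse complex}

\begin{thm}\label{thm:real}
Let $X$ be the quotient of a quadratic model. For every complex $\cF$ constructible along the Luna strata,
\[
\cN_0(\cF)\cong R\Gamma_c(X_\R,\cF|_{X_\R}).
\]
In particular, $\eta_0(\alpha)=\int_{X_\R}\alpha\,d\chi_c$ for every function $\alpha$ constant on the strata.
\end{thm}

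If $E=0$, then $X$ is a point. So assume $E\ne0$. Extend $(\ ,\ )$ bilinearly, and put $q(z,u)=(z,z)$ for $z\in E_\C$ and $u\in U$. Embed $X$ in $\C^N$ by homogeneous generators $p_1=q,p_2,\dots,p_N$ of $\C[V]^G$ of positive degree. Then $q$ is a linear form on $\C^N$.

\begin{lemma}\label{lem:generic}
The linear forms $\pm q$ are nondegenerate.
\end{lemma}
\begin{proof}
Conormal varieties are conic, so it suffices to treat $q$. Suppose that it is degenerate. Then there are a stratum $S\ne\{0\}$, points $x_n\in S$ tending to $0$, and linear forms $\ell_n\to q$ with $\ell_n|_{T_{x_n}S}=0$. Choose $v_n\in Z$ over $x_n$. Since $\rho$ is proper and $\rho^{-1}(0)=\{0\}$, we have $v_n\to0$.

Put $f_n=\ell_n\circ\pi$ and $H=G_{v_n}$. A neighbourhood of $v_n$ in $V^H$ is mapped into $S$. So the covector $df_n(v_n)$ vanishes on $V^H$. It is also $H$-invariant, and $H$ is reductive. Hence $df_n(v_n)=0$.

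Let $B\subset E_\C$ and $B'\subset U$ be the closed unit balls. The equation $\partial f_n/\partial z=0$ can be written as $z=g_n(z,u)$, where $g_n=z-\frac12\operatorname{grad}_zf_n$ and the gradient is taken for the bilinear form. The maps $g_n$ are $K$-equivariant, and they tend to $0$ in the $C^1$ norm on $B\times B'$. For large $n$, the contraction principle gives a unique solution $z=h_n(u)\in B$ for each $u\in B'$. The map $h_n$ is $K$-equivariant, and holomorphic in the interior of $B'$. In particular $h_n(0)\in E_\C^K=0$.

The function $u\mapsto p_j(h_n(u),u)$ is $K$-invariant. The homogeneous terms of its Taylor series therefore lie in $\C[U]^G=\C$. So it is constant, and hence zero. Thus $\pi$ maps every critical point of $f_n$ in $B\times B'$ to $0$. This gives $x_n=0$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $Y\subset X$ be locally closed. Let $h\colon Y\times[0,1]\to Y$ be a strong deformation retraction onto $A$, with $h_1=\mathrm{id}$ and $h_0(Y)=A$. Assume that each path $h(\{y\}\times(0,1])$ lies in one stratum. Then $R\Gamma(Y,\cF)\to R\Gamma(A,\cF)$ is an isomorphism.
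\end{lemma}
\begin{proof}
Let $p\colon Y\times[0,1]\to Y$ be the projection. Restriction gives maps $Rp_*h^*\cF\to h_t^*\cF$ for $t=0,1$. The map for $t=0$ is an isomorphism by proper base change, because a constant sheaf on $(0,1]$ has no compactly supported cohomology. So we obtain a morphism $\sigma\colon h_0^*\cF\to\cF$, which is the identity over $A$. If $c\in H^*(Y,\cF)$, the class $h^*c$ shows that $\sigma(h_0^*c)=c$. Hence pullback along the retraction $Y\to A$, followed by $\sigma$, is inverse to restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We compute $\cN_0$ with $\ell=-q$. Let $\Omega=\{x\in X\mid\re q(x)>0\}$. Scalar multiplication on $V$ induces a contracting action of $\R_{>0}$ on $X$. It preserves the strata, $\Omega$ and $X_\R$. For a complex that is conic for this action, the stalk at $0$ equals the global cohomology, and the cohomology with support in $0$ equals the compactly supported cohomology \cite[\S3.7]{KS}. Therefore
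\begin{align*}
\cN_0(\cF)&=\operatorname{Cone}\big(\cF_0\to R\Gamma(\Omega,\cF)\big)[-1],\\
R\Gamma_c(X_\R,\cF)&=\operatorname{Cone}\big(\cF_0\to R\Gamma(X_\R\smallsetminus0,\cF)\big)[-1].
\end{align*}
It remains to show that restriction from $\Omega$ to $X_\R\smallsetminus0$ is an isomorphism. We apply Lemma~\ref{lem:retract} twice.

First, the maps $(z,u)\mapsto(z,tu)$ are $G$-equivariant, preserve $q$, and are automorphisms for $t\neq0$. They retract $\Omega$ onto $\Omega\cap X_0$ as the lemma requires.

Second, $X_0=(Z\cap E_\C)/K$. For $a,b\in E$ we have
\[
a+ib\in Z\iff(\xi a,b)=0\text{ for all }\xi\in\Lie K,\qquad
\re q(a+ib)=|a|^2-|b|^2 .
\]
So the $K$-equivariant maps $a+ib\mapsto a+itb$ retract $\Omega\cap X_0$ onto $X_\R\smallsetminus0$. For $t\ne0$ the stabilizer of $a+itb$ in $K$ is $K_a\cap K_b$. By (3), the path stays in one stratum for $t>0$.

The last assertion follows by taking for $\cF$ the constant sheaf on a stratum, extended by zero.
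\end{proof}

\section{Local Euler Obstruction of Orthogonal Quotients}

\subsection{The general formula}

\begin{thm}\label{thm:eu}
Let $E$ be a real representation of a compact Lie group $K$, and let $X=E_\C\git K_\C$. For every Luna stratum $T$,
\[
Eu_{\overline T}(0)=\chi(T_\R).
\]
In particular, $Eu_X(0)=\chi(E^{pr}/K)$.
\end{thm}
\begin{proof}
A trivial summand of $E$ changes neither side, so we assume $E^K=0$. We use induction on $\dim E$, for all groups $K$ at once. The case $T=\{0\}$ is clear. Let $T\ne\{0\}$, let $j\colon T_\R\to X_\R$ be the inclusion, and put
\[
\mathcal B=Rj_*\Q,\qquad\beta(y)=\chi(\mathcal B_y).
\]
The complex $\mathcal B$ is conic and semialgebraically constructible, and $\beta(0)=\chi(T_\R)$.

We claim that $\beta=Eu_{\overline T}$ on $X_\R\smallsetminus0$. Let $y=\pi(a)$ with $0\neq a\in E$, and write $E_a=E_a^{K_a}\oplus E'$. Since $a\in E_a^{K_a}$, we have $\dim E'<\dim E$. Let $X'$ be the orthogonal quotient of $(K_a,E')$. By Lemma~\ref{lem:slice}, near $y$ the pair $(X,X_\R)$ has the form $(\C^s\times X',\R^s\times X'_\R)$. The stratum $T$ corresponds to $\C^s\times\bigsqcup_kT'_k$, for some strata $T'_k$ of $X'$ of equal dimension. None of these meets the closure of another. By induction,
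\[
\beta(y)=\sum_k\chi\big((T'_k)_\R\big)=\sum_kEu_{\overline{T'_k}}(0)=Eu_{\overline T}(y).
\]

Next we integrate both functions over $X_\R$. Theorem~\ref{thm:real} and \eqref{eq:index} give
\begin{equation}\label{eq:zero}
\int_{X_\R}Eu_{\overline T}\,d\chi_c=\eta_0(Eu_{\overline T})=0 .
\end{equation}
Since $0\notin T_\R$, the complex $\mathcal B$ has no cohomology with support in $0$. Hence
\[
\int_{X_\R}\beta\,d\chi_c=\chi\big(R\Gamma_c(X_\R,\mathcal B)\big)=\chi\big(R\Gamma_{\{0\}}(X_\R,\mathcal B)\big)=0 .
\]
The two functions agree away from $0$ and have the same integral. So they agree at $0$.
\end{proof}

Pascal's triangle, viewed as a matrix, is its own inverse up to signs. The same is true for the Euler obstructions of every locally orthogonal variety.

\begin{cor}
Let $X$ be locally orthogonal, and let $e(S,T)$ be the value of $Eu_{\overline T}$ on $S$. Then
\[
\ind_T=\sum_S(-1)^{\dim T-\dim S}\,e(S,T)\,Eu_{\overline S}.
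\]
\end{cor}
\begin{proof}
In the model along $S$, the real part of $T$ is a manifold of dimension $\dim T-\dim S$. Its $\chi$ is $e(S,T)$ by Theorem~\ref{thm:eu}, and its $\chi_c$ is $\eta_S(\ind_T)$ by Theorem~\ref{thm:real}. Now use \eqref{eq:index}.
\end{proof}

\begin{ex}\label{ex:det}
Let $\mathbb D=\R,\C$ or $\mathbb H$, and let $K=O(r),U(r)$ or $Sp(r)$ act on $E=\Hom_{\mathbb D}(\mathbb D^n,\mathbb D^r)$, where $1\le r\le n$. Then $X$ consists respectively of the symmetric $n\times n$ matrices of rank $\le r$, all $n\times n$ matrices of rank $\le r$, or the skew-symmetric $2n\times2n$ matrices of rank $\le2r$.

The map $A\mapsto A^\dagger A$ identifies $E^{pr}/K$ with the positive semidefinite Hermitian matrices over $\mathbb D$ of rank $r$. These fibre over a Grassmannian, with contractible fibres. Hence
\[
Eu_X(0)=\chi\big(Gr_{\mathbb D}(r,n)\big).
\]
This is $\binom nr$ for $\mathbb D=\C$ or $\mathbb H$. For $\mathbb D=\R$, it is $0$ if $n$ is even and $r$ is odd, and $\binom{\lfloor n/2\rfloor}{\lfloor r/2\rfloor}$ otherwise.

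Matrices of size $m\times n$ with $m>n$ are obtained by adding $U=\Hom(\C^r,\C^{m-n})$. Skew-symmetric matrices of odd size are obtained by adding $U=\C^{2r}$. This does not change $X_\R$, and the transversal singularities are of the same kind with smaller $r$. By \eqref{eq:zero}, which holds for all quadratic models, and induction on $r$, the value $Eu_X(0)$ is unchanged. We recover the formulas of \cite{GGR,Z1,Z2,LR} over $\C$.
\end{ex}

\subsection{Moduli of vector bundles}\label{S:vb}
Let $C$ be a smooth projective curve of genus $g\ge2$. Fix distinct stable bundles $F_1,\dots,F_s$ of the same slope, with ranks $r_1,\dots,r_s$. For $m\in\Z_{\geq0}^s$ put
\[
F_m=\bigoplus F_i^{\oplus m_i},\qquad r(m)=\sum m_ir_i,\qquad\eps_m=(-1)^{(g-1)r(m)} .
\]
For $m\ne0$, let $Eu_m$ be the local Euler obstruction at $F_m$ of the moduli space containing it.

\begin{thm}\label{thm:bundles}
With $r=r(m)$, we have
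\[
Eu_m=\frac1{(g-1)r^2}\sum_{k\mid\gcd(m_i)}\mu(k)\,(-1)^{(g-1)(r-r/k)}
\prod_i\binom{\frac{(g-1)rr_i+m_i}{k}-1}{m_i/k}.
\]
\end{thm}

Near $F_m$ the moduli space is isomorphic to $\operatorname{Ext}^1(F_m,F_m)\git\prod GL(m_i)$ \cite{La}. Here $\operatorname{Ext}^1(F_m,F_m)$ is the space of representations of dimension $m$ of the quiver $Q$ with
\[
a_{ij}=\delta_{ij}+(g-1)r_ir_j
\]
arrows from $i$ to $j$. Choose an involution $a\mapsto a^*$ of the arrows that fixes the loops and reverses the other arrows. The representations $(A_a)$ on $\bigoplus\C^{m_i}$ with $A_{a^*}=A_a^\dagger$ form a real form $E_m$, stable under $K_m=\prod U(m_i)$. Each of them is an orthogonal sum of irreducible ones.

Stable bundles are dense, so the general closed orbit has only scalar automorphisms. By Lemma~\ref{lem:slice}, $I_m=E_m^{pr}/K_m$ is the set of unitary classes of irreducible representations in $E_m$. It is a manifold of dimension $(g-1)r(m)^2+1$. Theorem~\ref{thm:eu} gives
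\begin{equation}\label{eq:Im}
\chi_c(I_m)=-\eps_m\,Eu_m .
\end{equation}

Place $r_i$ labelled roots at each vertex $i$. A \emph{forest} is a finite set of paths in $Q$, each starting at a root, that is closed under taking initial segments. Paths of length zero are allowed. Let $\varphi_m$ be the number of forests with $m_i$ paths ending at $i$. Removing the root of a tree shows that
\begin{equation}\label{eq:trees}
\Phi:=\sum_m\varphi_mt^m=\prod_i\Phi_i^{r_i},\qquad\text{where}\quad\Phi_i=1+t_i\prod_j\Phi_j^{a_{ij}} .
\end{equation}
Forests index the cells of framed quiver moduli \cite{ER}. The next proof uses a unitary version of that decomposition.

\begin{prop}\label{prop:product}
We have
\[
\sum_m\eps_m\varphi_m\,t^m=\prod_{m\ne0}(1-t^m)^{-\eps_m\,r(m)\,Eu_m}.
\]
\end{prop}
\begin{proof}
Consider pairs $(A,v)$, where $A\in E_m$, and $v$ consists of $r_i$ vectors in $\C^{m_i}$ for each $i$ that together generate the representation. Let $Y_m$ be the quotient of the set of these pairs by $K_m$. We compute $\chi_c(Y_m)$ in two ways.

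First we project to $E_m/K_m$. Write $A=\bigoplus_jW_j\otimes\C^{b_j}$, with $W_j$ irreducible and distinct, and put $N_j=r(\underline\dim\,W_j)$. Then $v$ is a collection of $b_j\times N_j$ matrices, and it generates exactly when the $j$th matrix has rank $b_j$ for every $j$. The $b\times N$ matrices of rank $b$, modulo $U(b)$, form a bundle over $Gr_\C(b,N)$ with fibre $\R^{b^2}$. Its $\chi_c$ is $(-1)^b\binom Nb$, the coefficient of $t^b$ in $(1-t)^N$. The set of $k$-element subsets of a semialgebraic set $I$ has $\chi_c=\binom{\chi_c(I)}k$. Summing over all decompositions, we get
\[
\sum_m\chi_c(Y_m)\,t^m=\prod_{m\ne0}(1-t^m)^{r(m)\chi_c(I_m)} .
\]
By \eqref{eq:Im}, this is the right side of the proposition.

Next we apply the Gram--Schmidt process. Put the vectors of $v$ in a queue, in a fixed order. Repeatedly remove the first vector $w$ of the queue. If $w$ lies in the span of the basis vectors found so far, reject it. Otherwise accept it, and let $e$ be its normalized component orthogonal to that span. Add $e$ to the basis, and append to the queue the vectors $A_ae$, for the arrows $a$ leaving the vertex of $e$, in a fixed order.

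Since $v$ generates, we obtain an orthonormal basis $e_1,\dots,e_n$, where $n=\sum m_i$ and each $e_l$ lies at one vertex. The accepted vectors are indexed by a forest. Conversely, the forest determines the order of the queue and which vectors are accepted.

Fix the forest. The corresponding part of $Y_m$ is parametrized by the coordinates of $(A,v)$ in this basis. They are subject only to the following conditions. If $w$ is examined when $N$ basis vectors have been found, then its coordinates beyond the $N$th vanish, except that the $(N+1)$st is positive if $w$ is accepted.

For $w=A_ae_l$ we have $N\ge l$. So the conditions involve only the entries of $v$ and the entries of the $A_a$ strictly below the diagonal. These are independent complex coordinates on the space of all pairs $(A,v)$. The remaining coordinates are the $\sum a_{ii}m_i$ real diagonal entries of the loops. Hence this part of $Y_m$ is
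\[
\R^{\sum a_{ii}m_i}\times\R_{>0}^n\times\C^c
\]
for some $c$. As $a_{ii}+1\equiv(g-1)r_i\pmod2$, its $\chi_c$ is $\eps_m$. Thus $\chi_c(Y_m)=\eps_m\varphi_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
For our quiver, \eqref{eq:trees} reads $\Phi_i=1+t_i\Phi_i\Phi^{(g-1)r_i}$. So
\[
\Phi=\prod_i\big(1-t_i\Phi^{(g-1)r_i}\big)^{-r_i}.
\]
Put $w=x\,\Phi(x^{r_1}t_1,\dots,x^{r_s}t_s)^{g-1}$ and $\Psi(w)=\prod_i(1-t_iw^{r_i})^{-(g-1)r_i}$. Then $w=x\Psi(w)$, and Lagrange inversion gives $[x^r]\log(w/x)=\frac1r[w^r]\Psi(w)^r$. Therefore
\[
[t^m]\log\Phi=\frac{B_m}{(g-1)\,r(m)},\qquad
B_m:=\prod_i\binom{(g-1)r(m)r_i+m_i-1}{m_i}.
\]
The sign $\eps_m$ is multiplicative in $m$. Taking logarithms in Proposition~\ref{prop:product} and multiplying the coefficient of $t^m$ by $r(m)$, we find
\[
\frac{\eps_mB_m}{g-1}=\sum_{k\mid\gcd(m_i)}\eps_{m/k}\,r(m/k)^2\,Eu_{m/k}.
\]
M\"obius inversion finishes the proof.
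\end{proof}

\begin{remark}
Product expansions of this kind define the numerical Donaldson--Thomas invariants of quivers \cite{Re}, which are intersection Euler characteristics by \cite{MeR}. The new point in Proposition~\ref{prop:product} is that the exponents are given by local Euler obstructions.
\end{remark}

\section{The Characteristic Cycle of the Intersection Cohomology Sheaf}

\subsection{Microlocal multiplicities}

\begin{thm}\label{thm:cc}
Let $X$ be a locally quadratic variety. For every stratum $S$,
\[
m_S(\IC_X)=\begin{cases}
1&\text{if $K_S$ acts on $E_S$ through a finite subgroup of $SO(E_S)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
We may assume that $X$ is the quotient of a quadratic model $(K,E,U)$, and that $S=\{0\}$. Put $d=\dim X$ and $n=\dim_\R E$, and let $\Gamma$ be the image of $K$ in $O(E)$.

\emph{Case 1: $\Gamma$ is finite.} The identity component $G^\circ$ acts trivially on $E_\C$. The ring $\C[U]^{G^\circ}$ is a domain, finite over $\C[U]^G=\C$, so it equals $\C$. Hence $X=E_\C/\Gamma$ and $\IC_X=\Q_X[n]$. By Theorem~\ref{thm:real},
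\[
\cN_0(\IC_X)=H^n_c(E/\Gamma,\Q)=H^n_c(E,\Q)^\Gamma .
\]
This has dimension $1$ if $\Gamma$ preserves the orientation, and is zero otherwise.

\emph{Case 2: $\Gamma$ is infinite and $X_0=X$.} We may take $U=0$. The principal orbits in $E$ have positive dimension, so $d<n$ by Lemma~\ref{lem:slice}. Consider the Kempf--Ness map $\rho\colon Z\to X$ and the complex
\[
\mathcal P=R\rho_*\Q_Z .
\]

We check that $\mathcal P$ is constructible along the Luna strata. Let $v\in Z$ lie over a stratum $T$. For $v'\in\rho^{-1}(T)$ near $v$, the group $K_{v'}$ is conjugate in $K$ to a subgroup of $K_v$. The complexifications of the two groups are conjugate, so they have the same dimension and the same number of components. Hence $K_{v'}$ is conjugate to $K_v$. Thus $\rho^{-1}(T)$ locally has a single orbit type, and $\rho^{-1}(T)\to T$ is a fibre bundle with fibre $K/K_v$. Constructibility follows by proper base change.

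Since $\rho^{-1}(X_\R)=E$, Theorem~\ref{thm:real} gives
\[
\cN_0(\mathcal P)=R\Gamma_c(E,\Q)=\Q[-n].
\]
As $d\neq n$, it follows from \eqref{eq:texact} that $\cN_0({}^pH^d\mathcal P)=0$. On the open stratum, ${}^pH^d\mathcal P$ equals $(R^0\rho_*\Q)[d]$, which contains $\Q[d]$. So $\IC_X$ is a composition factor of ${}^pH^d\mathcal P$. Since $\cN_0$ is exact, $\cN_0(\IC_X)=0$.

\emph{Case 3: $\Gamma$ is infinite and $X_0\ne X$.} By Theorem~\ref{thm:real}, it suffices to show that $H^0_c(T_\R,\IC_X)=0$ for each stratum $T$ meeting $X_\R$. By Lemma~\ref{lem:slice}, $\dim T_\R=\dim_\C(T\cap X_0)$. If $T$ is not open, the stalks of $\IC_X$ on $T$ lie in degrees $<-\dim T\le-\dim T_\R$. If $T$ is open, they lie in degree $-d<-\dim X_0\le-\dim T_\R$. In both cases $R\Gamma_c(T_\R,\IC_X)$ lies in negative degrees.
\end{proof}

\begin{cor}\label{cor:irr}
Let $X$ be locally quadratic, with all $K_S$ connected. Then $\CC(\IC_X)=[T^*_X]$, and $Eu_X(x)=(-1)^{\dim X}\chi\big((\IC_X)_x\big)$ for all $x$. This applies to the following spaces, taken component by component:
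\begin{enumerate}
\item moduli of semistable vector bundles on a curve of genus at least two, with or without fixed determinant;
\item moduli of semistable representations of a quiver, if the Euler form is symmetric on the dimension vectors of the given slope;
\item moduli of semistable one-dimensional sheaves on a del Pezzo surface;
\item general and skew-symmetric determinantal varieties.
\end{enumerate}
\end{cor}
\begin{proof}
A connected group with finite image acts trivially. In that case $E_S=0$ and $S$ is the open stratum. This proves the first claim, and the second follows from \eqref{eq:index}.

In (1)--(3), the groups $\operatorname{Ext}^2$ between the objects in question vanish. In (3) this follows from Serre duality and the ampleness of the anticanonical class. By Luna's theorem, the local model at a polystable object $F=\bigoplus F_i^{\oplus m_i}$ is $\operatorname{Ext}^1(F,F)\git\prod GL(m_i)$. Fixing the determinant removes only a trivial summand. The numbers $\dim\operatorname{Ext}^1(F_i,F_j)=\delta_{ij}-\chi(F_i,F_j)$ are symmetric, by hypothesis or by Riemann--Roch. So the model is orthogonal, as in \S\ref{S:vb}, with group $\prod U(m_i)$. For (4), see Example~\ref{ex:det}.
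\end{proof}

\begin{remark}
For symmetric $n\times n$ matrices of rank $\le r$, the only nontrivial finite $K_S$ is $O(1)$. It acts on $\R^{n-r+1}$, along the stratum of rank $r-1$. So the cycle has a second component exactly when $n-r$ is odd, in agreement with \cite{BF,LR}.

The hypothesis of Theorem~\ref{thm:cc} cannot be dropped. Let the $k$th roots of unity act on $\C^2$ by scalars. The complex link of the quotient is $\mathbb P^1$ minus $k$ points, so $m_0(\IC)=k-1$.
\end{remark}

\subsection{Integer coefficients}
Vilonen and Williamson \cite{VW} observed that an irreducible characteristic cycle forces the IC complex to stay simple modulo primes. Here is the consequence in our setting.

\begin{cor}\label{cor:Z}
Let $X$ be as in Corollary~\ref{cor:irr}, and let $\mathcal I$ be its intersection complex with integer coefficients. Then $\mathcal I\otimes^L\mathbb F_p$ is simple for every prime $p$, and $\mathcal I$ is Verdier self-dual. In particular, if $X$ is projective, the intersection pairing on $IH^*(X,\Z)$ modulo torsion is unimodular.
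\end{cor}
\begin{proof}
Among the extensions of $\Z[\dim X]$ from the open stratum, $\mathcal I$ is characterized by two conditions on the other strata $S$: the complex $i_S^*\mathcal I$ lies in degrees $<-\dim S$, and $i_S^!\mathcal I$ lies in degrees $>-\dim S$. Hence $\mathcal I\otimes^L\mathbb F_p$ is perverse. It has the same stalk Euler characteristics as $\IC_X$, so its characteristic cycle is $[T^*_X]$. Every composition factor contributes a nonzero effective cycle, so it is simple.

Therefore $i_S^!\mathcal I\otimes^L\mathbb F_p$ lies in degrees $>-\dim S$ for all $p$. This means that $\mathcal H^{1-\dim S}(i_S^!\mathcal I)$ is torsion free. So the Verdier dual of $\mathcal I$ satisfies the same two conditions, and is isomorphic to $\mathcal I$.
\end{proof}

\subsection{Moduli of principal bundles}
Let $\mathbf G$ be a connected reductive group. Let $M_{\mathbf G}$ be a component of the moduli space of semistable $\mathbf G$-bundles on a curve $C$ of genus $g\ge2$ \cite{Ram}. The automorphism group $A$ of a polystable bundle $P$ is reductive, and restriction to a fibre embeds it in $\mathbf G$. We stratify $M_{\mathbf G}$ by the connected components of the loci where the conjugacy class of $A$ is constant. Choose maximal compact subgroups $K\subset A$ and $\mathbf K\subset\mathbf G$ with $K\subset\mathbf K$, and put
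\[
E_P=\Lie K\oplus(\Lie\mathbf K)^{\oplus(g-1)} .
\]

\begin{thm}\label{thm:G}
The variety $M_{\mathbf G}$ is locally orthogonal. We have $Eu_{M_{\mathbf G}}(P)=\chi(E_P^{pr}/K)$ and
\[
\CC(\IC_{M_{\mathbf G}})=\sum_S\,[T^*_{\overline S}],
\]
where $S$ runs over the strata consisting of stable bundles.
\end{thm}
\begin{proof}
By the slice theorem \cite{Luna,AHR}, the germ of $M_{\mathbf G}$ at $P$ is that of $H^1(C,\ad P)\git A$, compatibly with strata. Decompose $\ad P=\bigoplus_\lambda W_\lambda\otimes\mathcal V_\lambda$, where the $W_\lambda$ are irreducible representations of $A$ and the $\mathcal V_\lambda$ are vector bundles. Since $\ad P$ is semistable of degree zero, every $\mathcal V_\lambda$ has degree zero. By Riemann--Roch, in the representation ring of $A$,
\[
[H^1(\ad P)]-[H^0(\ad P)]=(g-1)\sum_\lambda\operatorname{rk}(\mathcal V_\lambda)\,[W_\lambda]=(g-1)[\Lie\mathbf G].
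\]
As $H^0(\ad P)=\Lie A$, we get $H^1(\ad P)\cong(E_P)_\C$. This proves the first claim, and the second follows from Theorem~\ref{thm:eu}.

The group $K$ has finite image in $O(E_P)$ exactly when $A^\circ$ is central in $\mathbf G$. For a polystable bundle, this is equivalent to stability \cite{Ram}. In that case $K$ acts trivially on $\Lie K$. It also preserves the orientation of $\Lie\mathbf K$, because $\mathbf K$ is connected. Now apply Theorem~\ref{thm:cc}.
\end{proof}

\section{Chern--Mather Class of Moduli Spaces of Vector Bundles}\label{S:cm}

\subsection{Chern--Mather class}
In \cite{Z1}, the Chern--Mather class of a determinantal variety is the pushforward of the Chern class of a small resolution. For bundles we use framed moduli spaces instead.

Fix a slope $\lambda\in\Q$ and a point $c\in C$. For $r>0$ with $r\lambda\in\Z$, write $M_r=M(r,r\lambda)$, and let $M_0$ be a point. Let $P_r$ be the moduli space of pairs $(F,v)$, where $F$ is semistable of rank $r$ and slope $\lambda$, and $v\in F|_c$ lies in no proper subbundle of slope $\lambda$ (in particular, $v\neq0$).

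We use the following facts from \cite{MoR}. The space $P_r$ is smooth, and the natural map $\nu_r\colon P_r\to M_r$ is projective. In the notation of \S\ref{S:vb}, the fibre over $F_m$ is the moduli space of nilpotent representations of $Q$ of dimension $m$, equipped with $r_i$ vectors at each vertex $i$ that generate the representation.

Pushforward along the direct sum maps $M_r\times M_{r'}\to M_{r+r'}$ makes $\prod_rA_*(M_r)_\Q$ a commutative ring. Let $\psi_k\colon M_r\to M_{kr}$ be the map $F\mapsto F^{\oplus k}$, and put
\[
\mathcal Z=1+\sum_{r>0}(-1)^{(g-1)r}\,\nu_{r*}\big(c(T_{P_r})\cap[P_r]\big).
\]

\begin{thm}\label{thm:cm}
In this ring,
\[
\sum_{r>0}(-1)^{(g-1)r}\,r\,c_M(M_r)=\sum_{k\ge1}\frac{\mu(k)}k\,\psi_{k*}\log\mathcal Z .
\]
\end{thm}
\begin{proof}
The $\Q$-valued constructible functions on $\bigsqcup M_r$ form a ring in the same way. The transformation $c_*$ is a ring homomorphism, and it commutes with $\psi_{k*}$. So it suffices to prove the identity with $c_M(M_r)$ replaced by $Eu_{M_r}$, and $c(T_{P_r})\cap[P_r]$ by $\ind_{P_r}$.

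Fix $F_1,\dots,F_s$ of slope $\lambda$ as in \S\ref{S:vb}. A polystable bundle determines its stable summands. Hence the evaluation
\[
\alpha\mapsto\sum_m\alpha(F_m)\,t^m
\]
is a ring homomorphism, and it turns $\psi_{k*}$ into the substitution $t_i\mapsto t_i^k$. Every point of $\bigsqcup M_r$ occurs in some such evaluation.

We claim that $\chi(\nu_{r(m)}^{-1}(F_m))=\varphi_m$. Without the nilpotency condition, the framed moduli space of $Q$ is a disjoint union of affine spaces indexed by forests \cite{ER}. So its Euler characteristic is $\varphi_m$. Let $\C^*$ act by scaling all arrows. At a fixed point the traces of all cycles vanish, so the representation is nilpotent. Thus the complement of the nilpotent locus has Euler characteristic zero, which proves the claim.

After evaluation, the identity therefore becomes
\[
\sum_{m\neq0}\eps_m\,r(m)\,Eu_m\,t^m=\sum_{k\ge1}\frac{\mu(k)}k\log\Big(\sum_m\eps_m\varphi_m\,t^{km}\Big).
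\]
This follows from Proposition~\ref{prop:product} by M\"obius inversion.
\end{proof}

\subsection{Examples}
\subsubsection{Chern--Mather class}
Let $\lambda=0$ and $r=2$. Let $\Sigma\subset M_2$ be the locus of bundles $L\oplus L'$, and $\Delta\subset\Sigma$ the locus of bundles $L\oplus L$. The space $P_1=M_1$ is the Jacobian, whose tangent bundle is trivial. Theorem~\ref{thm:cm} gives
\[
c_M(M(2,0))=\tfrac12\,\nu_{2*}\big(c(T_{P_2})\cap[P_2]\big)-\tfrac12[\Sigma]+\tfrac{(-1)^g}4[\Delta].
\]

\subsubsection{Local Euler obstruction}
In ranks two and three, Theorem~\ref{thm:bundles} gives the following values. Here $L,L',L''$ are distinct line bundles and $F$ is stable of rank two, all of the same slope.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\text{bundle}&Eu&\text{bundle}&Eu\\\hline
L\oplus L'&g-1&L\oplus L'\oplus L''&3(g-1)^2\\
L^{\oplus2}&\lfloor g/2\rfloor&L^{\oplus2}\oplus L'&(g-1)(3g-2)/2\\
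F\oplus L&2(g-1)&L^{\oplus3}&g(g-1)/2
\end{array}
\]
At the trivial bundle $\mathcal O_C^{\oplus r}$ the values are:
\[
\begin{array}{c|cccccc}
&r=1&r=2&r=3&r=4&r=5&r=6\\\hline
g=2&1&1&1&2&5&13\\
g=3&1&1&3&10&40&171\\
g=4&1&2&6&28&155&936
\end{array}
\]

\end{document}
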